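\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,indentfirst}
\usepackage{geometry}

\def\id{\mathrm{id}}
\def\PreAs{\mathrm{preAs}}
\def\PostAs{\mathrm{postAs}}
\newcommand{\tr}{\mathbin{\triangleright}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\Large A short proof of the failure of Ado-type theorems\\[2pt]
for preLie and postLie algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
V.~Gubarev showed that, over every field of characteristic zero, the Ado theorem fails in dimension two for the pairs (preLie,\,preAs) and (postLie,\,postAs).
We prove both results by one elementary argument, which consists in integrating or summing the minimal polynomial of a single element.
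\end{abstract}

\section{Introduction}

By the theorem of I.D.~Ado~\cite{Ado}, a finite-dimensional Lie algebra in characteristic zero can always be realized by commutators inside a finite-dimensional associative algebra.

For preLie algebras~\cite{Vinberg,Gerstenhaber}, the role of associative algebras is played by the preassociative (dendriform) algebras of J.-L.~Loday~\cite{Loday}.
For the postLie algebras of B.~Vallette~\cite{Vallette}, it is played by the postassociative (tridendriform) algebras of J.-L.~Loday and M.~Ronco~\cite{LodayRonco}.
Both pairs have the PBW property~\cite{DotsenkoTamaroff,DotsenkoPost,GubarevPBW}, so an enveloping algebra always exists.
V.~Gubarev~\cite{GubarevAdo} asked whether it can be chosen finite-dimensional when the given algebra is
\begin{enumerate}
\item a finite-dimensional preLie algebra;
\item a finite-dimensional postLie algebra.
\end{enumerate}
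He answered both questions in the negative by two-dimensional examples.

The two cases are treated in~\cite{GubarevAdo} by different methods.
The first rests on the description of a universal enveloping algebra from~\cite{GubarevPBW} and on the theorem of D.A.~Towers~\cite{Towers} that finite-dimensional Zinbiel algebras are nilpotent.
The second passes to a Rota--Baxter algebra by~\cite{GK}, and then uses an exponential automorphism, spectral idempotents, a joint eigenspace decomposition, and a graph on the spectrum.

The aim of this note is to prove the same theorems directly from the defining identities.
Suppose that $x\tr x=0$ in a finite-dimensional preassociative algebra, or that $x\tr x=x$ in a finite-dimensional postassociative one.
Let $M$ be the minimal polynomial of~$x$ with zero constant term.
Define $F$ by $F(0)=0$ and by $F'=M$ or $F(X+1)-F(X)=M(X)$, respectively.
We show that $F$ also vanishes at~$x$.
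Then $F/M$ is a polynomial of degree one, which forces the roots of~$M$ to be zero in the first case and integers in the second.

The counterexamples and the eigenvalue obstruction are due to~\cite{GubarevAdo}.
So are the ideas of locating the roots of a minimal polynomial and of showing that a polynomial in~$x$ vanishes once it acts trivially on~$x$; see the proof of~\cite[Lemma~4.1]{GubarevAdo}.
The comparison of $M$ with $F$ adapts an earlier idea of V.~Gubarev~\cite{GubarevUnital,GubarevSpectrum}.
There, a Rota--Baxter operator~$R$ on a unital algebra acts on polynomials in $R(1)$ by integration or summation, and this determines the minimal polynomial of~$R(1)$.
What we add is that such an argument applies to~$x$ itself, with neither a unit nor a Rota--Baxter operator.
No result of these papers is used in the proofs.

Section~2 contains the definitions and the lemma on polynomials common to both cases.
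Sections~3 and~4 deal with preLie and postLie algebras, respectively.

The ground field $\Bbbk$ is an arbitrary field of characteristic zero.

\section{Preliminaries}

Given a bilinear product $\tr$, write $D_a(b)=a\tr b$.
A Lie algebra $(L,\{\,,\,\})$ with such a product is called a \emph{postLie algebra} if all $D_a$ are derivations of $\{\,,\,\}$ and
\begin{equation}\label{eq:postlie}
[D_a,D_b]=D_{a\tr b-b\tr a+\{a,b\}}.
\end{equation}
When the bracket $\{\,,\,\}$ is zero, we speak of a \emph{preLie algebra}.
A preLie algebra whose right multiplications commute is a \emph{Novikov algebra}.

Let $T$ be a space with bilinear products $\prec,\succ,\cdot$, and put $a*b=a\succ b+a\prec b+a\cdot b$.
We call $T$ \emph{postassociative} if $\cdot$ is associative and
\begin{gather}
(a*b)\succ c=a\succ(b\succ c),\quad
(a\prec b)\prec c=a\prec(b*c),\label{eq:module}\\
(a\succ b)\prec c=a\succ(b\prec c),\label{eq:commute}\\
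\begin{gathered}
(a\succ b)\cdot c=a\succ(b\cdot c),\quad
(a\cdot b)\prec c=a\cdot(b\prec c),\\
(a\prec b)\cdot c=a\cdot(b\succ c).
\end{gathered}\label{eq:dot}
\end{gather}
The sum of these seven identities is the associativity of~$*$.
A \emph{preassociative algebra} is a postassociative one in which the product $\cdot$ is zero.
The \emph{induced} postLie structure on~$T$, which is preLie in the preassociative case, is given by
$$
a\tr b=a\succ b-b\prec a,\quad \{a,b\}=a\cdot b-b\cdot a.
$$

\begin{definition}[\cite{GubarevAdo}]
We say that a finite-dimensional preLie (postLie) algebra has $A_{\PreAs}$ (respectively, $A_{\PostAs}$) if it is isomorphic to a subalgebra of some finite-dimensional preassociative (postassociative) algebra taken with the induced structure.
\end{definition}

The following notation is used in all three lemmas below.
Let $T$ be a finite-dimensional postassociative algebra and let $x\in T$.
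Powers of~$x$ and polynomials in~$x$ are taken in $(T,*)$.
Define the operators
$$
\ell(a)=x\succ a,\quad r(a)=a\prec x,
$$
so that $D_x=\ell-r$.
They commute by~\eqref{eq:commute}.
By~\eqref{eq:module}, for every $g\in X\Bbbk[X]$ and $a\in T$ we have
\begin{equation}\label{eq:calculus}
g(x)\succ a=g(\ell)a,\quad a\prec g(x)=g(r)a.
\end{equation}
In particular, expanding $x^n*x$ gives
\begin{equation}\label{eq:powers}
x^{n+1}=\ell^n(x)+r(x^n)+x^n\cdot x,\quad n\geq1.
\end{equation}

The polynomials $g\in X\Bbbk[X]$ with $g(x)=0$ form an ideal of $\Bbbk[X]$, which is nonzero as $\dim T<\infty$.
Let $M$ be its monic generator.
Then $M(0)=0$, and $M(\ell)=M(r)=0$ by~\eqref{eq:calculus}.
In characteristic zero there are unique $F_0,F_1\in X\Bbbk[X]$ such that
$$
F_0'(X)=M(X),\quad F_1(X+1)-F_1(X)=M(X).
$$
Both have degree $\deg M+1$.

\begin{lemma}\label{lem:roots}
Let $\lambda\in\{0,1\}$.
If $F_\lambda(x)=0$, then all roots of~$M$ and all eigenvalues of~$D_x$ lie in $\lambda\mathbb Z$.
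\end{lemma}

\begin{proof}
By the definition of~$M$, we have $F_\lambda=qM$ with $\deg q=1$.
Let $\rho$ be a root of~$M$ in an algebraic closure of~$\Bbbk$.
We claim that the unique root of~$q$ lies in $\rho+\lambda\mathbb Z$.

If $\lambda=0$, then $\rho$ is a root of~$F_0$, and its multiplicity in~$F_0$ is greater than in $F_0'=M$.
Hence $q(\rho)=0$.
If $\lambda=1$, choose $\sigma\in\rho+\mathbb Z$ with $M(\sigma)=0$ and $M(\sigma+1)\neq0$.
Then $F_1(\sigma+1)=F_1(\sigma)+M(\sigma)=0$, and hence $q(\sigma+1)=0$.

By the claim, all roots of~$M$ are congruent modulo $\lambda\mathbb Z$, and one of them is~$0$.
So they lie in $\lambda\mathbb Z$.
The commuting operators $\ell$ and $r$ are annihilated by~$M$, and thus are triangular in a common basis, with diagonal entries in $\lambda\mathbb Z$.
The same is then true of $D_x=\ell-r$.
\end{proof}

\section{Failure for preLie algebras}

\begin{lemma}\label{lem:pre}
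If $T$ is a finite-dimensional preassociative algebra and $x\tr x=0$, then $D_x$ has no nonzero eigenvalues.
\end{lemma}

\begin{proof}
Since $\ell(x)=r(x)$ and the two operators commute, $\ell^n(x)=r^n(x)$.
So~\eqref{eq:powers} becomes $x^{n+1}=r^n(x)+r(x^n)$, and $x^n=nr^{n-1}(x)$ by induction.
Therefore
$$
F_0(x)=F_0'(r)x=M(r)x=0,
$$
and Lemma~\ref{lem:roots} applies with $\lambda=0$.
\end{proof}

\begin{theorem}[{\cite[Theorem~3.2]{GubarevAdo}}]\label{thm:pre}
The space $L$ with basis $x,y$ and multiplication
$$
x\tr x=0,\quad x\tr y=y,\quad y\tr x=y\tr y=0
$$
is a preLie algebra, and even a Novikov algebra, without $A_{\PreAs}$.
\end{theorem}

\begin{proof}
As $D_y=0$ and $x\tr y-y\tr x=y$, both sides of~\eqref{eq:postlie} vanish.
All products $(a\tr b)\tr c$ are zero, so $L$ is Novikov.
In any preassociative algebra containing~$L$, we have $x\tr x=0$, while $y$ is an eigenvector of~$D_x$ with eigenvalue~$1$.
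By Lemma~\ref{lem:pre}, such an algebra is infinite-dimensional.
\end{proof}

\section{Failure for postLie algebras}

\begin{lemma}\label{lem:post}
If $T$ is a finite-dimensional postassociative algebra and $x\tr x=x$, then all eigenvalues of~$D_x$ are integers.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:roots}, it suffices to show that $u=F_1(x)$ is zero.
Since $\ell(x)=(r+\id)x$ and the two operators commute, \eqref{eq:calculus} gives
$$
u\tr x=F_1(\ell)x-F_1(r)x=\bigl(F_1(r+\id)-F_1(r)\bigr)x=M(r)x=0.
$$
On the other hand, $0=x*u-u*x=x\tr u-u\tr x+\{x,u\}$.
Thus
\begin{equation}\label{eq:u}
D_x(u)=\{u,x\}.
\end{equation}

Put $T_k=\ker(D_x-k\,\id)$.
These spaces are invariant under $\ell$ and~$r$, and $x\in T_1$.
The three identities~\eqref{eq:dot} show that $D_x$ is a derivation of the product~$\cdot$:
$$
D_x(a\cdot b)=(x\succ a)\cdot b-a\cdot(b\prec x)=D_x(a)\cdot b+a\cdot D_x(b).
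$$
Hence $T_k\cdot x$ and $x\cdot T_k$ lie in $T_{k+1}$.
By~\eqref{eq:powers} and induction, $x^n\in T_1\oplus\dots\oplus T_n$.
We may therefore write $u=u_1+u_2+\dots$ with $u_k\in T_k$.
Comparing components in~\eqref{eq:u}, we get $u_1=0$ and $ku_k=\{u_{k-1},x\}$ for $k\geq2$.
So all $u_k$ vanish.
\end{proof}

\begin{theorem}[{\cite[Theorem~4.2]{GubarevAdo}}]\label{thm:post}
The space $L$ with basis $x,e$, bracket $\{\,,\,\}=0$, and multiplication
$$
x\tr x=x,\quad x\tr e=\tfrac12e,\quad e\tr x=e\tr e=0
$$
is a postLie algebra without $A_{\PostAs}$.
\end{theorem}

\begin{proof}
As $D_e=0$ and $x\tr e-e\tr x\in\Bbbk e$, both sides of~\eqref{eq:postlie} vanish.
In any postassociative algebra containing~$L$, we have $x\tr x=x$, while $e$ is an eigenvector of~$D_x$ with eigenvalue $1/2\notin\mathbb Z$.
By Lemma~\ref{lem:post}, such an algebra is infinite-dimensional.
\end{proof}

This algebra is preLie, and preassociative algebras are postassociative.
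So Theorem~\ref{thm:post} alone already answers both questions of the Introduction.
We also recover the general test and the Novikov example from~\cite[Corollaries~4.4 and~4.3]{GubarevAdo}.

\begin{corollary}\label{cor:test}
Suppose that a postLie algebra with $A_{\PostAs}$ contains nonzero elements $x,y$ such that $x\tr x=\lambda x$ and $x\tr y=\mu y$, where $\lambda\neq0$.
Then $\mu\in\lambda\mathbb Z$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:post} to $x/\lambda$.
\end{proof}

\begin{corollary}
Replacing $e\tr x=0$ by $e\tr x=e$ in Theorem~\ref{thm:post} gives a Novikov algebra without $A_{\PostAs}$.
\end{corollary}

\begin{proof}
Here $[D_x,D_e]=-\frac12D_e=D_{x\tr e-e\tr x}$, and right multiplication by~$x$ is the identity map.
So the algebra is Novikov, and Corollary~\ref{cor:test} applies.
\end{proof}

\begin{remark}
In the setting of Lemma~\ref{lem:post}, the operator $D_x$ is in fact diagonalizable.
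Let $n=\deg M$ and write $F_1=(X-\alpha)M/(n+1)$.
The definition of~$F_1$ turns into
$$
(X-\alpha+1)M(X+1)=(X-\alpha+n+1)M(X).
$$
The polynomial $N=\prod_{i=1}^n(X-\alpha+i)$ satisfies the same equation.
So the rational function $M/N$ is periodic, hence constant.
Thus $M$ has simple integer roots, and the commuting operators $\ell$ and $r$ are diagonalizable.
Compare the description of $R(1)$ in~\cite[Theorem~3]{GubarevSpectrum}.
\end{remark}

\end{document}
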